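\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Eeq}{\mathcal{E}_{=\alpha}}
\newcommand{\Eleq}{\mathcal{E}_{\leq\alpha}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\card}{\mathsf{card}}
\DeclareMathOperator{\dimh}{\dim_\mathrm{H}}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{pts}{Point-to-Set Principle}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Translating the Cantor set by an arbitrary real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every real $r$, the constructive dimensions of the points in the
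translated Cantor set $\C+r$ fill an interval. The closed intervals which
arise are exactly the subintervals of $[0,1]$ of length at least
$\kappa=\log 2/\log 3$. Every translate cancels randomness: its simplest
point lies below its typical point by an amount between $\kappa$ and
$3\kappa/2$, and each such amount occurs. We give sharp upper and lower
bounds for the Hausdorff dimension of each level set up to the typical
level, and we characterize the reals which obey the formula found by
Dougherty, Lutz, Mauldin, and Teutsch for random translates.
\end{abstract}

\maketitle

\section{Fractals and their translates}

Let $\C$ be the middle third Cantor set, let $\kappa=\log2/\log3$ be its
Hausdorff dimension, and let $\Eeq$ and $\Eleq$ be the sets of reals with
constructive dimension equal to $\alpha$ and at most $\alpha$. In answer to
a question of Hardin, Dougherty, Lutz, Mauldin, and Teutsch \cite{DLMT}
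proved that each Martin-L\"of random $r$ satisfies
\begin{equation}\label{dlmt}
\dimh\left[(\C+r)\cap\Eeq\right]=\alpha-(1-\kappa)
\qquad(1-\kappa\le\alpha\le1).
\end{equation}
They obtain their simple points from Lorentz's lemma on additive
complements \cite{Lor54}, a theme developed for general Borel sets by Keleti
and M\'ath\'e \cite{KM}. A fixed complement yields the same bound $1-\kappa$
for every $r$. It therefore detects no cancellation at all when the typical
point of $\C+r$ already has dimension $1-\kappa$ or less.

In this paper we make no assumption on $r$. The \emph{spectrum} of the
translate is
\[
\Sp(r)=\{\cdim\{x+r\}:x\in\C\}.
\]
Spectra of computably self-similar sets are understood through the work of
Lutz and Mayordomo \cite{LM08}. For sets with arbitrary real parameters,
Stull \cite{Stu22} showed that the spectrum of each planar line contains a
unit interval; see \cite{KN26} for polynomial curves. We prove the
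corresponding statement for translates of $\C$, together with its converse,
and we measure the level sets.

Let $\mu$ be the measure on $\C$ under which the ternary digits are
independent and uniform in $\{0,2\}$. Let $H$ denote binary entropy, so that
$H(1/2)=1$, and define $\omega$ and $\gamma$ by
\[
\omega(p)=\kappa\,[H(p)+p],\qquad \gamma(\omega(p))=\kappa H(p)
\qquad(0\le p\le 1/2).
\]
Thus $\gamma$ increases from $0$ to $\kappa$ on $[0,3\kappa/2]$. We put
$\gamma=\kappa$ to the right of this interval.

\begin{thm}\label{main}
Let $r$ be any real. Then $\Sp(r)$ is an interval with a least element
$a=a(r)$, and there is a number $m=m(r)$ such that $\cdim\{x+r\}=m$ for
$\mu$-a.e.\ $x$. Writing $g(\alpha)=\dimh[(\C+r)\cap\Eeq]$, we have:
\begin{enumerate}[\scshape (i)]
\item $\kappa\le m-a\le 3\kappa/2$;
\item $g(m)=\kappa$, $g$ is nonincreasing to the right of $m$, and
\[
0\le g(\alpha)-g(\alpha')\le\alpha-\alpha'\qquad(a\le\alpha'\le\alpha\le m);
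\]
\item $\gamma(\alpha-a)\le g(\alpha)\le\alpha-a$ for $a\le\alpha\le m$.
\end{enumerate}
\end{thm}

\begin{thm}\label{converse}
\leavevmode
\begin{enumerate}[\scshape (i)]
\item A closed interval is the spectrum of a translate of $\C$ if and only
if it lies in $[0,1]$ and has length at least $\kappa$.
\item A pair $(a,m)\in[0,1]^2$ equals $(a(r),m(r))$ for some $r$ if and only
if $\kappa\le m-a\le3\kappa/2$.
\item Each of the two bounds in Theorem~\ref{main}\textsc{(iii)} is an
equality throughout $[a,m]$ for some $r$.
\end{enumerate}
\end{thm}

Random translates, for which $m-a=\kappa$, thus cancel as little as a
translate can. Since $\gamma(t)/t\to1$ as $t\to0$, the slope $1$ in
\eqref{dlmt} appears at the bottom of every spectrum. Corollary~\ref{which}
tells us when \eqref{dlmt} itself holds.

We recall the notions involved. As in \cite{DLMT}, prefix-free Kolmogorov
complexity $K$ \cite{LV08} is measured in ternary units. One bit therefore
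costs $\kappa$, and at most $3^t$ objects have complexity at most $t$. We
use symmetry of information,
$K(\sigma,\tau)=K(\sigma)+K(\tau\mid\sigma)+O(\log n)$ for strings of length
$O(n)$, with or without an oracle. For a real $z$ let
$z\restr n=\lfloor3^nz\rfloor$. The \emph{constructive dimension} of $z$
\cite{Lut03,May02} is
\[
\cdim\{z\}=\liminf_{n\to\infty}\frac{K(z\restr n)}{n},
\]
and $\cdim^Y$ is its relativization to an oracle $Y$. We give the empty set
Hausdorff dimension $0$.

\begin{pts}[J.~Lutz and N.~Lutz \cite{LL18}]
For each nonempty $E\subseteq\R$,
\[
\dimh E=\min_Y\,\sup_{x\in E}\cdim^Y\{x\}.
\]
\end{pts}

A \emph{word} is a finite string over $\{0,2\}$. For a word $u$ of length
$n$, let $\val u$ be the integer with ternary digits $u$, and let
$K_r(u)=K(r\restr n+\val u)$. For $x\in\C$, let $x[n]$ be the word formed by
its first $n$ digits. The integers $(x+r)\restr n$ and $r\restr n+\val x[n]$
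differ by at most $1$, so
\[
\varphi(x):=\cdim\{x+r\}=\liminf_{n\to\infty}\frac{K_r(x[n])}{n}.
\]
Translation preserves Hausdorff dimension. Hence
$g(\alpha)=\dimh\{\varphi=\alpha\}$, and we likewise set
\[
h(\alpha)=\dimh\{\varphi\le\alpha\}=\dimh[(\C+r)\cap\Eleq].
\]

Here is the idea behind the main estimate, Theorem~\ref{lip}. Enumerate the
integers of complexity at most $\alpha n$ and keep a fraction $3^{-tn}$ of
them. If the rule for keeping them is computable, the survivors have
complexity about $(\alpha-t)n$ or less. If the rule behaves like coin
tossing, then a subset of $\C+r$ loses only $t$ in dimension. The subset we
care about is not known until the enumeration ends, and Hausdorff dimension
is not a matter of counting at one scale. We deal with both difficulties by
building a well-distributed subset of each translate during the enumeration.
Vereshchagin and Vit\'anyi \cite[Lemma~6]{VV10} introduced online selection
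in order to turn many objects of a given complexity into one simpler object.
Our argument strengthens theirs so as to preserve Hausdorff dimension up to
the loss~$t$.

\section{Some translates cancel more than others}\label{sec:more}

\subsection{Changing digits}
Constructive dimension varies continuously when digits are changed on a set
of small density; see Greenberg, Miller, Shen, and Westrick \cite{GMSW18}.
The same remains true after adding $r$, because the change in $x+r$ can be
described without reference to $r$.

\begin{lemma}\label{cont}
Let $0\le p\le1/2$. If words $u_n,v_n$ of length $n$ differ in at most
$pn+o(n)$ places, then $|K_r(u_n)-K_r(v_n)|\le\omega(p)n+o(n)$. In
particular, if the digits of $x,y\in\C$ differ on a set of upper density at
most $p$, then $|\varphi(x)-\varphi(y)|\le\omega(p)$.
\end{lemma}

\begin{proof}
If the words differ in $j$ places, then $\val u_n-\val v_n$ is determined by
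$n$, $j$, those places, and $j$ signs. There are
$\binom nj2^j\le2^{[H(p)+p]n+o(n)}$ choices for the places and signs.
\end{proof}

Given $x\in\C$, a binary sequence $w$, and $\theta\in[0,1]$, form
$x^{w,\theta}\in\C$ by flipping the $i$th digit of $x$ (exchanging $0$ and
$2$) exactly when $w_i=1$ and the fractional part of $i\sqrt2$ is less
than~$\theta$. By equidistribution, $x^{w,\theta}$ and $x^{w,\theta'}$ differ
on a set of upper density at most $|\theta-\theta'|$. Lemma~\ref{cont} shows
that
\begin{equation}\label{path}
\theta\mapsto\varphi(x^{w,\theta})\text{ is continuous.}
\end{equation}

\begin{thm}\label{easy}
The set $\Sp(r)$ is an interval with a least element $a$, and $\varphi$ is
$\mu$-a.e.\ equal to a constant $m$. Moreover $g(m)=h(m)=\kappa$,
$m\le a+3\kappa/2$, and $h(\alpha)\ge\gamma(\alpha-a)$ for all $\alpha\ge a$.
\end{thm}

\begin{proof}
Any two points of $\C$ are the endpoints of a path $x^{w,\theta}$, so
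$\Sp(r)$ is an interval by \eqref{path}. Let $a$ be its infimum. Choose words
$u_j$ of lengths $n_j$ with $K_r(u_j)/n_j\to a$ and $n_{j-1}/n_j\to0$, and
let $x$ copy $u_j$ in the positions $(n_{j-1},n_j]$. Lemma~\ref{cont} with
$p=0$ gives $K_r(x[n_j])/n_j\to a$, so $\varphi(x)=a$.

The function $\varphi$ is Borel and is unaffected by changing finitely many
digits. By Kolmogorov's zero-one law it is a.e.\ constant. A set of full
$\mu$-measure has dimension $\kappa$, so $g(m)=h(m)=\kappa$.

Now take $x$ with $\varphi(x)=a$, and obtain $y$ by flipping its digits
independently with probability $p\le1/2$. Almost surely
$\varphi(y)\le a+\omega(p)$. By the law of large numbers, the distribution
of $y$ has local dimension $\kappa H(p)$ almost everywhere. Hence
$h(a+\omega(p))\ge\kappa H(p)$. When $p=1/2$ this distribution is $\mu$, and
we get $m\le a+\omega(1/2)=a+3\kappa/2$.
\end{proof}

\subsection{A translate with the greatest cancellation}
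The last two bounds are attained when we subtract a typical point of $\C$.

\begin{thm}\label{extreme}
Let $y\in\C$ satisfy $K(y[n])=\kappa n+o(n)$, and let $r=-y$. Then $a=0$,
$m=3\kappa/2$, and $h(\alpha)=\gamma(\alpha)$ for all $\alpha\ge0$.
\end{thm}

\begin{proof}
Since $0\in\C+r$, we have $a=0$. Fix $x\in\C$ and let
$e_n=\val x[n]-\val y[n]$, so that $K_r(x[n])=K(e_n)+O(1)$. Let $q_nn$ be
the number of places at which $x[n]$ and $y[n]$ differ, and let
$c_nn=K(x[n]\mid y[n])$. Listing those places shows that
\begin{equation}\label{cn}
c_n\le\kappa H(\min\{q_n,1/2\})+o(1).
\end{equation}
Balanced ternary expansions are unique. Therefore $n$ and $e_n$ determine
all the digit differences, and with them the digits of $y[n]$ at the $q_nn$
places where the difference is nonzero. It follows that
\[
\kappa n+c_nn-o(n)\le K(y[n],x[n])\le K(e_n)+\kappa(1-q_n)n+o(n),
\]
that is, $K(e_n)/n\ge c_n+\kappa q_n-o(1)$.

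Pass to a subsequence on which $K(e_n)/n\to\varphi(x)$, $q_n\to q$, and
$c_n\to\kappa H(p)$ with $p\le1/2$. By \eqref{cn} we have $p\le q$, and so
$\varphi(x)\ge\omega(p)$. Thus
\[
\cdim^y\{x\}\le\kappa H(p)\le\gamma(\varphi(x)).
\]
The Point-to-Set Principle gives $h\le\gamma$, and Theorem~\ref{easy} gives
the reverse inequality. Finally, $\gamma(m)=h(m)=\kappa$ forces
$m\ge3\kappa/2$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We now show that lowering the constructive dimension by $t$ never costs more
than $t$ in Hausdorff dimension.

\begin{thm}\label{lip}
For every real $r$, if $0<t_0<h(\alpha)$, then
$h(\alpha-t_0)\ge h(\alpha)-t_0$.
\end{thm}

Our selection rule is an instance of the method of conditional expectations
\cite{Rag88}.

\begin{lemma}\label{sample}
Let $p\in(0,1]$ be rational. Suppose that items arrive one at a time, and
that each announces on arrival to which of the classes $S_1,\dots,S_M$ it
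belongs. There is an algorithm, uniform in $p$ and $M$, which keeps or
discards each item on arrival and has the following property. At every
moment, if $N_i$ members of $S_i$ have arrived and $N_i'$ have been kept,
then
\[
\tfrac12pN_i-\log_2(2M)\le N_i'\le2pN_i+\log_2(2M).
\]
\end{lemma}

\begin{proof}
Consider the rational number
\[
\Phi=\sum_{i=1}^M\left[2^{N_i'}(1+p)^{-N_i}+2^{-N_i'}(1-p/2)^{-N_i}\right],
\]
which starts at $2M$. Keeping a new item with probability $p$ would leave
the expectation of each term unchanged. So one of the two decisions does not
increase $\Phi$, and the algorithm makes that decision. Each term then stays
at most $2M$. Take logarithms, and use $\log_2(1+p)\le2p$ and
$-\log_2(1-p/2)\ge p/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lip}]
Choose rationals $t$, $s$, and $\beta$ with
\[
t_0<t<s<h(\alpha)\qquad\text{and}\qquad\alpha<\beta<\alpha+t-t_0.
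\]
We shall prove that $h(\beta-t)\ge s-t$. This suffices, because
$\beta-t<\alpha-t_0$ and $s-t$ can be taken arbitrarily close to
$h(\alpha)-t_0$. We first work at a single length.

\begin{lemma}\label{onescale}
For infinitely many $n$ there is a nonempty set $Z_n$ of words of length $n$
such that
\begin{enumerate}[\scshape (i)]
\item $K_r(u)\le(\beta-t)n+O(\log n)$ for all $u\in Z_n$, and
\item for $0\le j\le n$, each word of length $j$ is a prefix of at most a
fraction $n^43^{-(s-t)j}$ of the members of $Z_n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{onescale}]
Let $W_n$ be the set of words $u$ of length $n$ with $K_r(u)\le\beta n$. Let
$c(W_n)$ be the least value of $\sum_{v\in V}3^{-s|v|}$ over all sets $V$ of
words which contain a prefix of each member of $W_n$. If
$\varphi(x)\le\alpha$, then $x[n]\in W_n$ infinitely often. So if
$\sum_nc(W_n)$ converged, $\{\varphi\le\alpha\}$ would have $s$-dimensional
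Hausdorff measure zero, contrary to $s<h(\alpha)$. Hence $c(W_n)>n^{-2}$ for
infinitely many $n$. Fix a large such $n$.

We describe a procedure which uses $n,s,t,\beta$ but not $r$. Enumerate
without repetition the set
\[
G=\{y\in\Z:K(y)\le\beta n\},
\]
which has at most $3^{\beta n}$ members. For each integer $z$ with
$|z|\le n3^n$, maintain a set $Y_z$ of words of length $n$, initially empty.
Call a word $v$ of length at most $n$ \emph{full for $z$} once $Y_z$ contains
at least $3^{s(n-|v|)}$ extensions of $v$. When $y$ appears in $G$, do the
following for every $z$. If $y-z=\val u$ for a word $u$ of length $n$, and no
prefix of $u$ is full for $z$, then add $u$ to $Y_z$. The word $u$ is unique,
so each $y$ adds at most one word to $Y_z$. At all times,
\begin{equation}\label{thin}
\card\{u\in Y_z:u\text{ extends }v\}\le2\cdot3^{s(n-|v|)}.
\end{equation}

At the same time, feed the members of $G$ to Lemma~\ref{sample} with
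$p=3^{-\lceil tn\rceil}$. One class consists of all items. For each $z$ and
each word $v$ of length at most $n$, another class consists of the items
which add an extension of $v$ to $Y_z$. Membership in these classes is known
on arrival, and $\log_2(2M)=O(n)$. Let $G'$ be the set of items which are
kept.

Now let $z=r\restr n$, which is among our integers since $n$ is large, and
consider the final value of $Y_z$. Every $u\in W_n$ has a full prefix. Indeed
either $u$ was refused because of one, or $u$ was added and is itself full.
The minimal full words are pairwise incomparable, so
\[
\card Y_z\ge3^{sn}c(W_n)>3^{sn}/n^2.
\]
Since $\card Y_z\le\card G$ and $n$ can be arbitrarily large, we see that
$\beta\ge s>t$.

Let $Z_n=\{u\in Y_z:z+\val u\in G'\}$. Lemma~\ref{sample} gives
$\card G'\le2\cdot3^{(\beta-t)n}+O(n)$. A member of $G'$ is specified by $n$
and its position in the enumeration of $G'$, which proves \textsc{(i)}.

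Applying Lemma~\ref{sample} to the class belonging to $z$ and the empty word,
we get
\[
\card Z_n\ge\frac{3^{(s-t)n}}{6n^2}-O(n)\ge\frac{3^{(s-t)n}}{7n^2}.
\]
By \eqref{thin} and Lemma~\ref{sample}, a word of length $j$ has at most
$4\cdot3^{-tn}3^{s(n-j)}+O(n)$ extensions in $Z_n$. These form a fraction of
$Z_n$ which is at most
\[
28n^23^{-sj}+O(n^3)\,3^{-(s-t)n}\le n^43^{-(s-t)j}.\qedhere
\]
\end{proof}

It remains to join these sets together. Choose lengths $n_1<n_2<\dotsb$ from
Lemma~\ref{onescale} which grow so fast that $\ell_i=\lfloor\sqrt{n_i}\rfloor$
exceeds $n_{i-1}^2$, where $n_0=0$. Generate a point $x\in\C$ by the
following independent choices. Its digits in $(n_{i-1},\ell_i]$ are uniform,
and its digits in $(\ell_i,n_i]$ are copied from a uniformly chosen member of
$Z_{n_i}$. Then $x[n_i]$ differs from a member of $Z_{n_i}$ in at most
$\ell_i=o(n_i)$ places. By Lemma~\ref{cont}, $\varphi(x)\le\beta-t$ for every
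outcome.

Let $v$ be a word of length $j$. If $\ell_i\le j\le n_i$, then summing
Lemma~\ref{onescale}\textsc{(ii)} over the $2^{\ell_i}$ possible beginnings
of the chosen member gives
\[
\Pr(x[j]=v)\le2^{-(\ell_i-n_{i-1})}\cdot2^{\ell_i}n_i^43^{-(s-t)j}
=2^{n_{i-1}}n_i^4\,3^{-(s-t)j}.
\]
The same bound persists for $n_i\le j\le\ell_{i+1}$, because each further
uniform digit contributes a factor $1/2=3^{-\kappa}\le3^{-(s-t)}$. For
$j\ge\ell_i$ we have $2^{n_{i-1}}n_i^4=3^{o(j)}$. The mass distribution
principle \cite[Chapter~4]{Fal03} now yields $h(\beta-t)\ge s-t$.
\end{proof}

The existence of simple points, as opposed to their abundance, requires very
little of the map $x\mapsto x+r$. In particular it survives dilation by an
arbitrary nonzero real.

\begin{thm}\label{smooth}
Let $f$ be a $C^\infty$ real function on a neighborhood of $[0,1]$ whose
derivative never vanishes. If $\cdim\{f(x)\}\le\alpha$ for $\mu$-a.e.\ $x$,
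then $\cdim\{f(x)\}\le\alpha-\kappa$ for a comeager set of $x\in\C$.
\end{thm}

\begin{proof}
Fix rationals $\beta>\alpha$ and $0<t<\kappa$, an integer $L>1/(\kappa-t)$,
and an integer $c\ge0$ with $3^c\min_{[0,1]}|f'|>2$. Split $[0,1]$ into
$O(3^{n/L})$ equal intervals. On each of them, approximate $f$ by its Taylor
polynomial of degree $L-1$, with coefficients rounded to $O(n)$ digits.
Listing all piecewise polynomials of this shape, and rounding their scaled
values, gives a computable list of $2^{O(n3^{n/L})}$ maps from words of
length $n$ to integers. For suitable constants depending on $f$, one map
$F_n$ in the list satisfies
\[
\left|F_n(u)-3^{n+c}f(3^{-n}\val u)\right|\le2
\]
for all $u$. This $F_n$ is injective by the choice of $c$, and
$K(F_n(x[n]))=K(f(x)\restr n)+O(1)$.

Let $G$ be as in Lemma~\ref{onescale}. By the hypothesis and the
Borel--Cantelli lemma, for infinitely many $n$ the range of $F_n$ contains at
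least $2^n/n^2$ members of $G$. In particular $\beta\ge\kappa$. Apply
Lemma~\ref{sample} with $p=3^{-\lceil tn\rceil}$, taking as classes $G$ and
the ranges of the listed maps. The error $\log_2(2M)=O(n3^{n/L})$ is
negligible beside $p2^n/n^2$. Hence for infinitely many $n$ some $F_n(u)$ is
kept, and every $x\in\C$ extending $u$ has
$K(f(x)\restr n)\le(\beta-t)n+O(\log n)$.

The same argument applies to $f\circ\psi$, where $\psi$ is the similarity
taking $\C$ onto any given cylinder. So for all $N$ and $\epsilon>0$, the
set of $x$ with $K(f(x)\restr n)\le(\beta-t+\epsilon)n$ for some $n\ge N$
contains a dense open subset of $\C$. Intersect these sets over countably
many choices of $N,\epsilon,\beta,t$.
\end{proof}

\section{Upper bound and exact levels}\label{sec:upper}

A level set which is too large could be pushed below the bottom of the
spectrum. In this way the lower bound supplies the upper bound as well.

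\begin{thm}\label{upper}
For every real $r$ and every $\alpha\ge a$, we have $h(\alpha)\le\alpha-a$.
In particular $m-a\ge\kappa$.
\end{thm}

\begin{proof}
Otherwise choose $t_0$ with $\alpha-a<t_0<h(\alpha)$. Theorem~\ref{lip} gives
$h(\alpha-t_0)>0$, so some $x$ has $\varphi(x)\le\alpha-t_0<a$. This
contradicts the definition of $a$. The last statement follows from
$h(m)=\kappa$.
\end{proof}

Next we pass from $\Eleq$ to $\Eeq$. The point is that one can move toward
the typical level without losing dimension relative to a given oracle.

\begin{lemma}\label{move}
Let $x\in\C$, let $Y$ be an oracle, and let $\alpha$ lie in the closed
interval with endpoints $\varphi(x)$ and $m$. Then there is $x'\in\C$ with
$\varphi(x')=\alpha$ and $\cdim^Y\{x'\}\ge\cdim^Y\{x\}$.
\end{lemma}

\begin{proof}
Choose $w$ by tossing a fair coin. Then $x^{w,1}$ has distribution $\mu$.
So almost surely $\varphi(x^{w,1})=m$, and by counting descriptions, almost
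surely
\[
K^Y(w_1\dotsm w_n\mid x[n])\ge\kappa n-o(n).
\]
Fix such a $w$. By \eqref{path}, some $x'=x^{w,\theta}$ has
$\varphi(x')=\alpha$. The set of $i\le n$ for which the fractional part of
$i\sqrt2$ is below $\theta$ can be computed from $n$ and its cardinality.
Thus $x[n]$ can be recovered from $x'[n]$, $w_1\dotsm w_n$, and $O(\log n)$
further digits, and
\[
K^Y(x[n])+\kappa n-o(n)\le K^Y(x[n],w_1\dotsm w_n)
\le K^Y(x'[n])+\kappa n+O(\log n).
\]
Divide by $n$ and take lower limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha\in\Sp(r)$, and let $Y$ attain the minimum in the Point-to-Set
Principle for $\{\varphi=\alpha\}$. If $\alpha\le m$, Lemma~\ref{move} shows
that $\cdim^Y\{x\}\le g(\alpha)$ whenever $\varphi(x)\le\alpha$. Therefore
\begin{equation}\label{gh}
g(\alpha)=h(\alpha)\qquad(a\le\alpha\le m).
\end{equation}
In the same way $g(\alpha)=\dimh\{\varphi\ge\alpha\}$ for $\alpha\ge m$, both
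sets being empty if $\alpha\notin\Sp(r)$. This gives the monotonicity in
\textsc{(ii)}. The Lipschitz bound is Theorem~\ref{lip} when
$0<\alpha-\alpha'<h(\alpha)$, and is trivial otherwise. The remaining
assertions follow from \eqref{gh} and Theorems~\ref{easy} and~\ref{upper}.
\end{proof}

\section{Building translates with a given spectrum}\label{sec:build}

Lorentz's lemma provides few translates which cover everything. To prevent
cancellation we need many translates which hardly overlap, and we find them
by the usual random coding argument.

\begin{lemma}\label{code}
Let $T\subseteq\Z/3^k\Z$, and suppose that $N\card T\le3^kL$. There are
residues $\rho_1,\dots,\rho_N$ such that each residue lies in $\rho_i+T$ for
at most $2L+2k$ indices $i$.
\end{lemma}

\begin{proof}
Choose the $\rho_i$ independently and uniformly. For a fixed residue, the
number $X$ of such indices satisfies $\mathbf E\,2^X\le e^L$. Hence
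$\Pr(X>2L+2k)\le e^L4^{-L-k}<3^{-k}$. Sum over the $3^k$ residues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
The conditions in \textsc{(i)} and \textsc{(ii)} are necessary by
Theorem~\ref{main}. We prove both sufficient with one construction. For
$q\in\{1/2,2/3\}$ and $\theta\in[0,1]$, let
\[
\lambda=\theta\kappa\,[H(q)+q]+(1-\theta)\kappa.
\]
As $\theta$ varies, $\lambda$ runs through $[\kappa,3\kappa/2]$ if $q=1/2$,
and through $[\kappa,1]$ if $q=2/3$. Fix $a\ge0$ with $a+\lambda\le1$. We
shall find $r$ with $a(r)=a$ such that $m(r)=a+\lambda$ in the first case,
and $\max\Sp(r)=a+\lambda$ in the second.

Divide the digit positions into consecutive blocks of lengths $1,2,3,\dots$,
so that block $k$ ends at $n_k=k(k+1)/2$. Since $n_{k+1}/n_k\to1$,
constructive dimension may be computed along the lengths $n_k$. Call the
first $\lfloor\theta k\rfloor$ positions of block $k$ \emph{marked}. Choose
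$x,y\in\C$ at random, independently at different positions, as follows.
\begin{itemize}
\item At a marked position the digit of $y$ is uniform, and that of $x$
differs from it with probability $q$.
\item At an unmarked position the digit of $y$ is $0$, and that of $x$ is
uniform.
\end{itemize}
The digit differences $d_i=x_i-y_i\in\{-2,0,2\}$ are independent, and their
total entropy in block $k$ is $\lambda k+O(1)$ ternary units. Read block $k$
of these differences as a residue $D_k$ modulo $3^k$. By uniqueness of
balanced ternary expansions, $D_k$ determines the block.

Let $\tau_k=\lceil\lambda k+k^{2/3}\rceil$. Let $T_k$ consist of the values
of all words of length $k$, together with all residues which $D_k$ takes
with probability at least $3^{-\tau_k}$. Since $\lambda\ge\kappa$, we have
$\card T_k\le2\cdot3^{\tau_k}$. Hoeffding's inequality and the
Borel--Cantelli lemma show that almost surely $D_k\in T_k$ for all large $k$.

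Let $N_k=3^{\lfloor ak\rfloor}$. Take the first list
$\rho_{k,1},\dots,\rho_{k,N_k}$ which minimizes the greatest number of sets
$\rho_{k,i}+T_k$ through a single residue. By Lemma~\ref{code} and
$a+\lambda\le1$, that number is $3^{O(k^{2/3})}$. Both $T_k$ and the list
are computable from $k$, $\lfloor ak\rfloor$, $\lfloor\theta k\rfloor$, and
$\tau_k$. These data, for all of the first $k$ blocks, take only
$O(k\log k)=o(n_k)$ digits to describe.

Choose uniform indices $i_k\le N_k$, independently of each other and of
$x,y$, and write $I_k=(i_1,\dots,i_k)$. Let $\rho\in[0,1]$ be the real whose
$k$th block is $\rho_{k,i_k}$, and set
\[
r=\rho-y.
\]

\begin{lemma}\label{decode}
Let $e=\sum_ie_i3^{-i}$, where $e_i\in\{-2,0,2\}$ and the residue of block
$k$ lies in $T_k$ for all large $k$. Then each of $(\rho+e)\restr n_k$ and
$(I_k,e_1,\dots,e_{n_k})$ can be computed from the other with $o(n_k)$
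additional digits.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{decode}]
Given the lists, the second object determines the first up to a bounded
error. Conversely, for $j\le k$ the first determines $(\rho+e)\restr n_j$.
Modulo $3^j$, this integer is the sum of $\rho_{j,i_j}$, block $j$ of $e$,
and a carry in $\{-1,0,1,2\}$. Once the carry is known and $j$ is large,
only $3^{O(j^{2/3})}$ values of $i_j$ are possible, and $i_j$ determines
block $j$ of $e$. The total cost is $\sum_{j\le k}O(j^{2/3})=o(n_k)$.
\end{proof}

If a random finite object $\xi$ has distribution $P$, then Kraft's
inequality shows that $K(\xi)\ge-\log_3P(\xi)-c$ with probability at least
$1-3^{-c}$. The same holds conditionally on any object independent of $\xi$.
Using this with $c=k$, and the law of large numbers, we find that almost
surely
\begin{align}
K(I_k\mid y[n_k])&\ge an_k-o(n_k),\label{one}\\
K(I_k,d_1,\dots,d_{n_k})&=(a+\lambda)n_k+o(n_k).\label{two}
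\end{align}
The upper bound in \eqref{two} comes from naming each $D_j$ within $T_j$.

First we check that $a(r)=a$. Since $y+r=\rho$, we have $\varphi(y)\le a$.
For any $x'\in\C$, the objects $(x'+r)\restr n_k$ and $y[n_k]$ determine
$(\rho+x')\restr n_k$ up to a bounded error. By Lemma~\ref{decode} they
determine $I_k$ with $o(n_k)$ further digits, and \eqref{one} gives
$\varphi(x')\ge a$.

Next, $x+r=\rho+(x-y)$. By Lemma~\ref{decode} and \eqref{two}, almost surely
$\varphi(x)=a+\lambda$. If $q=1/2$, then $x$ has distribution $\mu$ and is
independent of $(\rho,y)$. Fubini's theorem shows that $m(r)=a+\lambda$ for
almost every choice of $(\rho,y)$, which proves \textsc{(ii)}.

If $q=2/3$, then $\lambda=\theta+(1-\theta)\kappa$. For any $x'\in\C$, a
digit of $x'-y$ has three possible values at a marked position and two at an
unmarked one. Thus $x'+r=\rho+(x'-y)$ has dimension at most $a+\lambda$.
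This value is attained at $x$, and $\Sp(r)$ is an interval, so
$\Sp(r)=[a,a+\lambda]$. This proves \textsc{(i)}.

For \textsc{(iii)}, the lower bound is attained by Theorem~\ref{extreme} and
\eqref{gh}. The upper bound is attained whenever $m-a=\kappa$, since $g$ must
then climb from $0$ to $\kappa$ over an interval of length $\kappa$ with
slope at most $1$.
\end{proof}

\begin{rem}
We have not decided whether $\Sp(r)$ always contains its right endpoint, nor
which functions between the bounds of Theorem~\ref{main}\textsc{(iii)} occur.
For the images in Theorem~\ref{smooth} we obtain only that the spectrum has
diameter at least $\kappa$, because Lemma~\ref{cont} is not available there.
\end{rem}

We close by returning to \eqref{dlmt}.

\begin{cor}\label{which}
Formula \eqref{dlmt} holds for $r$ if and only if $\C+r$ has no point of
constructive dimension less than $1-\kappa$. It holds whenever
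$\cdim\{r\}=1$, and for each $\delta\in[0,1)$ it fails for some $r$ with
$\cdim\{r\}=\delta$. The least constructive dimension of a real for which it
holds is $1-\kappa$.
\end{cor}

\begin{proof}
We always have $a\le m-\kappa\le1-\kappa$. If $a=1-\kappa$, then $m=1$ and
$m-a=\kappa$, so \eqref{dlmt} follows as in the proof of
Theorem~\ref{converse}\textsc{(iii)}. Conversely, \eqref{dlmt} makes $g$
strictly increasing on $[1-\kappa,1]$, so $m=1$ by
Theorem~\ref{main}\textsc{(ii)}. Then
$\gamma(1-\kappa-a)\le g(1-\kappa)=0$, and $a=1-\kappa$.

As observed in \cite{DLMT}, $K(r\restr n)\le K_r(u)+\kappa n+O(\log n)$ for
each word $u$ of length $n$. Hence $a\ge\cdim\{r\}-\kappa$, which settles the
case $\cdim\{r\}=1$.

Given $\delta<1$, use the blocks above. Let the first
$\lfloor\delta k\rfloor$ ternary digits of $r$ in block $k$ be independent
and uniform, and let the others be $0$. Almost surely $\cdim\{r\}=\delta$.
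For $x\in\C$, block $k$ of $x+r$ is determined by its own first
$\lfloor\delta k\rfloor$ digits, the remaining digits of $x$ in that block,
and a carry. So $m\le\delta+(1-\delta)\kappa<1$, and \eqref{dlmt} fails.

Finally $r\in\C+r$, so \eqref{dlmt} requires $\cdim\{r\}\ge1-\kappa$. The
construction for Theorem~\ref{converse} with $\theta=0$ and $a=1-\kappa$ has
$y=0$, and gives a real with $\cdim\{r\}=a(r)=1-\kappa$.
\end{proof}

\end{document}
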